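\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\des}{\operatorname{des}}

\title{Oriented spiders are determined by their\\ chromatic quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Aval, Djenabou and McNamara conjectured that the chromatic quasisymmetric
function distinguishes oriented trees. We prove that it determines every
oriented spider, with no restriction on the number, the lengths or the
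orientations of the legs. The proof uses a differential calculus in the shuffle
algebra and a reduction modulo the polynomial attached to a limb of the tree.
The conjecture for general trees is not settled here.

\medskip
\noindent\textbf{R\'esum\'e.}
Aval, Djenabou et McNamara ont conjectur\'e que la fonction chromatique
quasi-sym\'etrique distingue les arbres orient\'es. Nous d\'emontrons qu'elle
d\'etermine toute araign\'ee orient\'ee, quels que soient le nombre, les
longueurs et les orientations des pattes. Le cas g\'en\'eral n'est pas r\'esolu
ici.
\end{abstract}

\section{Introduction}

\subsection{Chromatic functions of trees}

The \emph{chromatic symmetric function} of a graph is the sum of the monomials
$x^\kappa=\prod_v x_{\kappa(v)}$ over its proper colorings $\kappa$ by positive
integers. Stanley \cite{Sta}, who introduced it, asked whether it distinguishes
non-isomorphic trees. One of the first families for which this was proved is
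that of \emph{spiders}, the trees with at most one vertex of degree greater
than two \cite{MMW}.

Shareshian and Wachs \cite{SW} and Ellzey \cite{Ell} defined a refinement which
depends on an orientation. For an oriented graph $T$ the \emph{chromatic
quasisymmetric function} is
\[ X_T(x;t)=\sum_{\kappa\ \mathrm{proper}} t^{\asc(\kappa)}\,x^\kappa , \]
where $\asc(\kappa)$ is the number of arcs $u\to v$ with
$\kappa(u)<\kappa(v)$.

\subsection{The problem for oriented trees}

The following question goes back to Alexandersson and Sulzgruber \cite{AS}. A
positive answer was conjectured by Aval, Djenabou and McNamara \cite{ADM}.

\begin{problem}\label{prob:all}
Does $X_T(x;t)$ determine an oriented tree $T$ up to isomorphism?
\end{problem}

Earlier work mostly concerns the leading coefficient in $t$, which enumerates
strict $P$-partitions. Hasebe and Tsujie \cite{HT} showed that it distinguishes
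the trees whose arcs all point away from a root. Zhou \cite{Zhou} made this
reconstruction explicit, and Liu and Weselcouch \cite{LW} treated
series-parallel posets. For a different invariant, with values in
noncommutative symmetric functions, Hao and Zhu \cite{HZ} recently
reconstructed oriented stars, double stars, and some caterpillars and paths.

We are not able to solve Problem \ref{prob:all} in full. We solve the oriented
counterpart of the problem treated in \cite{MMW}, which to our knowledge was
open.

\begin{problem}\label{prob:spider}
Is every oriented spider determined by its chromatic quasisymmetric function?
\end{problem}

Each leg of an oriented spider is a binary word, so a whole multiset of words
has to be recovered from a function in which the central vertex is not marked.

\subsection{The main result}

Theorem \ref{theo:main} answers Problem \ref{prob:spider} positively. Its proof
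combines two statements which hold for all oriented trees. Proposition
\ref{prop:linear} gives a signed sum over the limbs of a given size, in which
two limbs attached by opposite arcs may cancel. Proposition \ref{prop:span}
allows us to detect these cancellations.

Some ingredients are borrowed. Recovering a rooted tree by unique factorization
is the method of \cite{HT}. Counting limbs in the order of increasing size is
the strategy which Loebl and Sereni \cite{LS} used for undirected caterpillars.
The fact that reversing an arc changes only a sign, modulo products, underlies
the graph model for Lie coalgebras of Sinha and Walter \cite{SiW}.

\subsection{Contents of this article}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:calc} we
extract from $X_T$ a polynomial $E_T(y)$ with coefficients in the shuffle
algebra. In Section \ref{sec:red} we reduce it modulo a limb. Section
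\ref{sec:main} contains the proof of the theorem, and Section \ref{sec:appl}
contains two applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branches and limbs}

All trees are oriented, and the size $|T|$ is the number of vertices. A
\emph{signed tree} is a pair $K=(M,\eps)$ which consists of a rooted tree $M$
and a sign $\eps=\eps_K\in\{+1,-1\}$.

Deleting an arc of a tree $T$ leaves two components, called \emph{branches} of
$T$. We regard a branch as a signed tree. Its root is the end of the deleted
arc which it contains, and its sign is $+1$ if this arc points to the root and
$-1$ otherwise. The other end of the arc is the \emph{parent} of the branch. If
$S$ is a \emph{subtree} of $T$, that is, a nonempty connected set of vertices,
then every component of $T-S$ is a branch. A \emph{proper branch} of a rooted
tree is a branch which does not contain the root.

Let $n=|T|$. A \emph{limb} is a branch of size at most $n/2$. Two branches are
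nested, or disjoint, or together cover $T$. Hence two limbs of size less than
$n/2$ are nested or disjoint, and in the second case no arc joins them.

The multiset of the isomorphism types of the limbs determines $T$ once $n$ is
given. Indeed, either there are two limbs of size $n/2$, which form $T$
together with the arc between them, or the maximal limbs are the components
left by deleting the centroid. The multiset of maximal limbs is obtained by
repeatedly removing from the list a largest limb together with all its proper
branches.

\subsection{The shuffle algebra}

Let $\A$ be the vector space over $\Q$ whose basis consists of the words in the
letters $1,2,\dots$, equipped with the shuffle product. Products in $\A$ are
always shuffle products, and concatenation is written $w\circ w'$. The algebra
$\A$ is graded both by the \emph{length} of a word and by its \emph{weight},
which is the sum of its letters. We denote by $\A_+$ the span of the nonempty
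words. We use three standard facts.

\begin{itemize}
\item[(A)] The shuffle algebra on an ordered alphabet is the polynomial algebra
on the Lyndon words \cite{Rad}. In particular, each single letter is one of the
variables.
\item[(B)] Deconcatenation of words makes it a commutative Hopf algebra. The
antipode $\iota$ reverses a word and multiplies it by $(-1)^{\mathrm{length}}$
\cite[Chapter 1]{Reu}.
\item[(C)] There is an algebra isomorphism $\Psi$ from the quasisymmetric
functions over $\Q$ onto $\A$ which sends the monomial function $M_\alpha$ to
the word $\alpha$ plus a linear combination of shorter words \cite{Hof}.
\end{itemize}

\section{Differential calculus on words and trees}\label{sec:calc}

\subsection{Polynomials of rooted trees}

Let $y$ be a variable of weight $1$. We define a linear map
$\partial:\A\to y\A[y]$ by
\[ \partial(\emptyset)=0,\qquad \partial(j\circ w)=y^j w . \]
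The recursive definition of the shuffle product says that $\partial$ satisfies
the Leibniz rule. Its kernel consists of the constants, and it maps $\A_+$
bijectively onto $y\A[y]$. We write $\int$ for the inverse map.

For a rooted tree $M$ with root $v$, and for a signed tree $K=(M,\eps)$, we
define recursively
\begin{equation}\label{eq:rec}
 R_M=y\prod_{J\in M-v} f_J,\qquad U_M=\int R_M,\qquad f_K=R_M+\eps U_M .
\end{equation}
Here and below, $J\in M-S$ means that $J$ runs over the components of $M-S$. We
also write $R_K=R_M$ and $U_K=U_M$. All three expressions are homogeneous of
weight $|M|$. The polynomials $R_M$ and $f_K$ are monic in $y$ of degree $|M|$,
and the constant term of $f_K$ is $\eps U_M$. The one-letter word $|M|$ occurs
in $U_M$ with coefficient $1$.

Expanding \eqref{eq:rec} repeatedly shows that for a subtree $S_0$ of any tree
$T$
\begin{equation}\label{eq:expand}
 y^{|S_0|}\prod_{K\in T-S_0} f_K
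 =\sum_{S\supseteq S_0} y^{|S|}\prod_{K\in T-S}\eps_K U_K ,
\end{equation}
where $S$ runs over subtrees.

\begin{lemma}\label{lem:rooted}
\begin{itemize}
\item[(i)] Each $f_K$ is a prime element of $\A[y]$.
\item[(ii)] If $M,M'$ are non-isomorphic rooted trees, then $U_M$ and $U_{M'}$
are linearly independent.
\item[(iii)] The elements $U_M$, where $M$ runs over the oriented paths rooted
at an end, are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z$ be the variable in (A) given by the letter $|K|$. By homogeneity,
$f_K$ is equal to $\eps_K z$ plus a polynomial in $y$ and the other variables.
Such an element is prime.

(ii) If $U_M$ and $U_{M'}$ are proportional, then comparing the one-letter
words shows that they are equal. Thus $R_M=R_{M'}$. By (i) and unique
factorization, the monic factors $f_J$ in \eqref{eq:rec} agree. The polynomial
$f_J$ determines $R_J=f_J-f_J(0)$, hence $U_J$, hence $\eps_J$. By induction on
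the size, $M$ and $M'$ are isomorphic.

(iii) It suffices to consider paths of a fixed size $k$, and the case $k=1$ is
clear. For $k>1$ such a path is given by a path $N$ of size $k-1$ and a sign.
Applying $y^{-1}\partial$ to a linear relation gives
\[ \sum_N \big( c_{N,+}(R_N+U_N)+c_{N,-}(R_N-U_N)\big)=0 . \]
Taking the constant term, and applying $\int$ to the rest, we obtain
\[ \sum_N (c_{N,+}-c_{N,-})U_N=0,\qquad \sum_N (c_{N,+}+c_{N,-})U_N=0 . \]
All the coefficients vanish by induction.
\end{proof}

\subsection{A derivative of the chromatic quasisymmetric function}

For a tree $T$, with no root chosen, we put
\begin{equation}\label{eq:E}
 E_T(y)=\sum_{S} y^{|S|}\prod_{K\in T-S}\eps_K U_K\ \in\A[y],
\end{equation}
where $S$ runs over all subtrees.

\begin{proposition}\label{prop:E}
The function $X_T(x;t)$ determines $E_T(y)$.
\end{proposition}

\begin{proof}
Let $\pi$ be a partition of $T$ into subtrees. Let $\Gamma_\pi$ be the formal
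sum of the orderings of its blocks in which every arc between two blocks points
to the later one. Replacing each block by its size gives an element
$\overline\Gamma_\pi\in\A$. Put $\Gamma_T=\sum_\pi\overline\Gamma_\pi$.

We first show that $X_T$ determines $\Gamma_T$ modulo $\A_+^2$. Summing over
all colorings, we have
\[ X_T=\sum_\kappa x^\kappa\prod_{u\to v}
 \Big(1+(t-1)\,[\kappa(u)<\kappa(v)]-[\kappa(u)=\kappa(v)]\Big). \]
Expand the product. A term in which some arc contributes the summand $1$ is a
product of two quasisymmetric functions of positive degree, because deleting
this arc disconnects $T$. Therefore, modulo such products,
\[ X_T\equiv\sum_\pi(-1)^{n-|\pi|}(t-1)^{|\pi|-1}G_\pi , \]
where $G_\pi$ enumerates the colorings which are constant on the blocks and
strictly increasing along the other arcs. By (C), $\Psi(G_\pi)$ is
$\overline\Gamma_\pi$ plus words of length less than $|\pi|$. The ideal
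$\A_+^2$ is homogeneous with respect to length. So the part of length $j$ of
the coefficient of $(t-1)^{j-1}$ in $\Psi(X_T)$ is congruent to
$(-1)^{n-j}\sum_{|\pi|=j}\overline\Gamma_\pi$. This proves the claim.

Next, in the shuffle algebra on any alphabet, define for each letter $a$ a
linear map
\[ D_a(w)=\sum_{w=w'\circ a\circ w''}\iota(w')\,w'' . \]
This is a variant of the classical Dynkin operator \cite{Reu}. It is the
convolution $\iota*e_a*\mathrm{id}$, where $e_a$ extracts the coefficient of the
word $a$. Let $\eta$ extract the coefficient of the empty word. The maps
$\iota$ and $\mathrm{id}$ are algebra homomorphisms with
$\iota*\mathrm{id}=\eta$, and $e_a(FG)=e_a(F)\eta(G)+\eta(F)e_a(G)$. Hence
\[ D_a(FG)=D_a(F)\eta(G)+\eta(F)D_a(G), \]
and $D_a$ vanishes on products of nonempty words. It follows that $X_T$
determines $\sum_j y^jD_j(\Gamma_T)$.

To compute this expression, fix $\pi$, regard its blocks as distinct letters,
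and fix a block $S$. Consider an arc between two blocks which points towards
$S$. Write the indicator of the condition which it imposes on an ordering as
one minus the indicator of the opposite condition. Do so for all such arcs and
expand. The terms in which some condition is dropped are shuffle products. Thus,
modulo products, $\Gamma_\pi$ is the sum of the orderings which increase away
from $S$, multiplied by $-1$ for each such arc. All these orderings begin with
$S$, so $D_S$ simply removes their first letter.

Now replace blocks by sizes, and sum over all $\pi$ which have $S$ as a block.
By \eqref{eq:expand} and induction, $U_K$ is the sum, over the partitions of
$K$ into subtrees, of the orderings which increase away from the root, with the
same rule of signs. Therefore the result is $\prod_{K\in T-S}\eps_KU_K$.
Multiplying by $y^{|S|}$ and summing over $S$ gives
$\sum_j y^jD_j(\Gamma_T)=E_T(y)$.
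\end{proof}

\begin{proposition}\label{prop:linear}
Let $T,T'$ be trees of size $n$ with $X_T=X_{T'}$, and let $1\le k\le n/2$.
Assume that $T$ and $T'$ have the same multiset of limbs of size less than $k$.
Then the sum
\[ \sum_{K\ \mathrm{limb},\ |K|=k}\eps_KU_K \]
is the same for $T$ and for $T'$.
\end{proposition}

\begin{proof}
The subtrees of size $n-k$ are exactly the complements of the families of
disjoint limbs of total size $k$. In the coefficient of $y^{n-k}$ in
\eqref{eq:E}, the families with one member contribute the displayed sum.

The other families consist of limbs of size less than $k$. The maximal limbs
among those of size less than $k$ are disjoint, and their multiset is the same
for both trees. The families in question are chosen among these maximal limbs
and their proper branches, so their total contribution is also the same for
both trees. Proposition \ref{prop:E} completes the proof.
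\end{proof}

\section{Reduction modulo a limb}\label{sec:red}

\subsection{The reduction homomorphism}

Fix a signed tree $L$ of size $k$. Let $\B\subset\A$ be the shuffle algebra on
the letters $1,\dots,k$. Then $f_L\in\B[y]$, and $f_L$ is prime in this ring by
the proof of Lemma \ref{lem:rooted}(i). The polynomial $yf_L$ is monic of degree
$k+1$. For $P\in y\B[y]$, let $\operatorname{rem}P$ be the remainder of $P$
modulo $yf_L$. It is divisible by $y$ and has degree at most $k$, so
$\int\operatorname{rem}P$ belongs to $\B$.

We define a linear map $\rho:\A\to\B$ by induction on the length:
\[ \rho(\emptyset)=\emptyset,\qquad
   \rho(j\circ w)=\int\operatorname{rem}\big(y^j\rho(w)\big). \]
We extend it to polynomials in $y$ coefficientwise. It preserves the weight, it
is the identity on $\B$, and
\begin{equation}\label{eq:commute}
 \partial\rho(F)\equiv\rho(\partial F)\pmod{yf_L}\qquad\text{for }F\in\A .
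\end{equation}

\begin{lemma}
The map $\rho$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Let $F,G$ be nonempty words. By \eqref{eq:commute}, the Leibniz rule and
induction on the total length,
\[ \partial\rho(FG)\equiv\rho(\partial F)\rho(G)+\rho(F)\rho(\partial G)
   \equiv\partial\big(\rho(F)\rho(G)\big)\pmod{yf_L}. \]
The first and the last expression have degree at most $k$ in $y$, so they are
equal. It remains to use the injectivity of $\partial$ on $\A_+$.
\end{proof}

The next lemma shows that $\rho$ detects exactly the rooted trees which contain
$L$.

\begin{lemma}\label{lem:vanish}
Let $K$ be a signed tree.
\begin{itemize}
\item[(i)] If $K$ has a proper branch isomorphic to $L$, then $\rho(U_K)=0$ and
$f_L$ divides $\rho(f_K)$.
\item[(ii)] If neither $K$ nor any of its proper branches is isomorphic to $L$,
then $\rho(U_K)\ne0$ and $f_L$ does not divide $\rho(f_K)$.
\end{itemize}
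\end{lemma}

\begin{proof}
We use induction on $|K|$.

(i) One of the factors $\rho(f_J)$ of $\rho(R_K)$ is divisible by $f_L$, either
because $J\cong L$ or by induction. Hence $yf_L$ divides $\rho(R_K)$. By
\eqref{eq:commute} we get $\partial\rho(U_K)=0$. Thus $\rho(U_K)=0$ and
$\rho(f_K)=\rho(R_K)$.

(ii) The prime $f_L$ divides neither $y$ nor, by induction, any of the factors
$\rho(f_J)$. So it does not divide $\rho(R_K)$. Put $W=\rho(U_K)$. Since
$\partial W\equiv\rho(R_K)$ modulo $f_L$, we have $W\ne0$.

Suppose that $f_L$ divides $\rho(f_K)$. Then it divides $\partial W+\eps_KW$,
which has degree at most $k$ in $y$. Therefore
\[ \partial W+\eps_KW=G\,(\partial U_L+\eps_LU_L) \]
for some $G\in\B$. Separating the constant term gives
\[ W=\eps_K\eps_L\,GU_L,\qquad \partial W=G\,\partial U_L . \]
In particular $G\neq0$.

If $\eps_K=-\eps_L$, these equations imply $U_L\partial G+2G\,\partial U_L=0$,
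that is, $\partial(GU_L^2)=0$. This is impossible, because $GU_L^2$ is a nonzero
element of $\A_+$.

If $\eps_K=\eps_L$, they imply $U_L\partial G=0$, so $G$ is a constant.
Comparing weights gives $|K|=k$. Hence $U_K\in\B$ and $U_K=W=GU_L$. Lemma
\ref{lem:rooted}(ii) gives $K\cong L$, a contradiction.
\end{proof}

\subsection{The subtree spanned by the copies of a limb}

Assume that $k<n/2$ and that $T$ has at least one limb isomorphic to $L$. We
denote by $r_T(L)$ the number of such limbs, and by $S_T(L)$ the smallest
subtree which contains all their parents.

\begin{lemma}\label{lem:quotient}
The quotient in the division of $\rho(E_T)$ by $yf_L$, with remainder, is equal
to
\begin{equation}\label{eq:quotient}
 y^{|S_T(L)|-1}\,f_L^{\,r_T(L)-1}
 \prod_{\substack{K\in T-S_T(L)\\ K\not\cong L}}\rho(f_K).
\end{equation}
None of the factors $\rho(f_K)$ in this product is divisible by $y$ or by
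$f_L$.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_r$ be the copies of $L$, with parents $v_1,\dots,v_r$, which
need not be distinct. The copies are disjoint and contain none of the parents.
Hence each of them is a component of $T-S_T(L)$.

Suppose that a subtree $S$ is disjoint from $L_i\cup\{v_i\}$. Then $L_i$ is a
proper branch of a component of $T-S$. By Lemma \ref{lem:vanish}(i), the term of
$S$ in \eqref{eq:E} is sent to zero by $\rho$.

Consequently, for each $i$, every surviving subtree contains $v_i$ or is
contained in $L_i$. The subtrees contained in some $L_i$ contribute a polynomial
of degree at most $k$. The others are the subtrees which contain $S_T(L)$. By
\eqref{eq:expand} they contribute $yf_L$ times the expression
\eqref{eq:quotient}. This proves the first claim.

A proper branch of a component $K$ is also a branch of $T$, and its parent lies
in $K$. It is therefore not a copy of $L$. Lemma \ref{lem:vanish}(ii) now gives
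the second claim, since the constant term of $\rho(f_K)$ is $\eps_K\rho(U_K)$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $T,T'$ be trees of size $n$ with $X_T=X_{T'}$. If a signed tree $L$ of size
less than $n/2$ occurs as a limb in both of them, then
\[ r_T(L)=r_{T'}(L)\qquad\text{and}\qquad |S_T(L)|=|S_{T'}(L)| . \]
\end{proposition}

\begin{proof}
The map $\rho$ depends only on $L$. By Proposition \ref{prop:E}, the expression
\eqref{eq:quotient} is the same for both trees. Compare the multiplicities of
the primes $f_L$ and $y$.
\end{proof}

\section{Reconstruction of oriented spiders}\label{sec:main}

\subsection{The main result}

\begin{theorem}\label{theo:main}
Let $T$ be an oriented spider and let $T'$ be an orientation of any finite
simple graph. If $X_T(x;t)=X_{T'}(x;t)$, then $T$ and $T'$ are isomorphic as
oriented graphs.
\end{theorem}

We shall use the result of Martin, Morin and Wagner \cite{MMW} that an
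undirected tree with the same chromatic symmetric function as a spider is
isomorphic to this spider.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $t=1$. The underlying graphs have the same chromatic symmetric function, and
so the same chromatic polynomial. Hence $T'$ is a tree, and by \cite{MMW} it is
an orientation of the same spider as $T$.

It suffices to show that the two trees have the same multiset of limbs of size
$k$ for each $k\le n/2$. We use induction on $k$, and we may assume that limbs
of size $k$ exist. For a rooted tree $M$ of size $k$, let $a_\pm(M)$ and
$a'_\pm(M)$ be the numbers of limbs isomorphic to $(M,\pm1)$ in $T$ and in $T'$.
By the inductive hypothesis and Proposition \ref{prop:linear},
\begin{equation}\label{eq:signed}
 \sum_M\big(a_+(M)-a_-(M)\big)U_M=\sum_M\big(a'_+(M)-a'_-(M)\big)U_M .
\end{equation}
For $k=1$ there is only one $M$, and $a_++a_-=a'_++a'_-$ is the number of
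leaves. This settles the case $k=1$, so let $k\ge2$.

\emph{Case 1: the spider is a path.} There are two limbs of size $k$. As rooted
trees, they are obtained by adding the parents to the two limbs of size $k-1$.
So their rooted types are the same in $T$ and in $T'$. If the two types are
different, then \eqref{eq:signed} and Lemma \ref{lem:rooted}(ii) determine both
signs. If they are equal, then \eqref{eq:signed} determines the sum of the two
signs, and hence their multiset.

In the remaining cases there is a unique vertex $c$ of degree at least three.
The components of $T-c$ are the \emph{legs}. Let $b$ be $n$ minus the size of a
longest leg. This is the least size of a branch which contains $c$.

\emph{Case 2: $k<b$.} Every limb of size at most $k$ is an end segment of a leg.
Also $k<n/2$, because one of two complementary limbs would contain $c$. By
\eqref{eq:signed} and Lemma \ref{lem:rooted}(iii), for every $M$
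\begin{equation}\label{eq:difference}
 a_+(M)-a'_+(M)=a_-(M)-a'_-(M).
\end{equation}
Suppose that this number is nonzero for some $M$. Exchanging the trees if
necessary, we may assume that it is positive. Then both $(M,+1)$ and $(M,-1)$
occur in $T$. Neither of them occurs in $T'$: otherwise Proposition
\ref{prop:span} would make \eqref{eq:difference} equal to zero.

Let $L$ be the signed tree of size $k-1$ obtained by deleting the root of $M$.
The tree $T$ contains two copies of $L$ with different parents, namely the roots
of a limb $(M,+1)$ and of a limb $(M,-1)$. Therefore $|S_T(L)|\ge2$.

By the inductive hypothesis, $L$ occurs in $T'$ as well. Suppose that a copy of
$L$ in $T'$ had a parent other than $c$. This parent would have degree two, and
together with the copy it would form a limb $(M,\pm1)$, which we have excluded.
Therefore $S_{T'}(L)=\{c\}$. This contradicts Proposition \ref{prop:span}. Hence
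\eqref{eq:difference} vanishes for all $M$, as required.

\emph{Case 3: $b\le k\le n/2$.} The longest leg has size $n-b\ge k$. There are
at least two other legs and their total size is $b-1$, so each of them has size
at most $b-2$. Each tree has exactly two limbs of size $k$: an end segment $M$ of
the longest leg, and a limb $M^*$ which contains $c$. As rooted trees they are
not isomorphic, because $c$ has at least two children in $M^*$.

Consider the maximal limbs among those of size less than $k$. They are the
components obtained by deleting the roots of $M$ and of $M^*$, and their
multiset is the same in both trees.
\begin{itemize}
\item If $k=b$, exactly one of them has size $k-1$. It belongs to $M$, and all
the others belong to $M^*$.
\item If $k>b$, there are two of them. The one in which some vertex has at least
two children belongs to $M^*$, and the other one belongs to $M$.
\end{itemize}
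Thus the rooted types of $M$ and $M^*$ are the same in $T$ and in $T'$. By
\eqref{eq:signed} and Lemma \ref{lem:rooted}(ii), their signs agree too.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The quasisymmetric $B$-polynomial}

Awan and Bernardi \cite{AB} associate with an oriented graph the function
\[ B_T(x;u,v)=\sum_\kappa u^{\asc(\kappa)}v^{\des(\kappa)}x^\kappa . \]
Here $\kappa$ runs over all colorings, proper or not, and $\des(\kappa)$ counts
the arcs along which the color strictly decreases.

\begin{corollary}
An oriented spider is determined, among all oriented trees, by $B_T(x;u,v)$.
\end{corollary}

\begin{proof}
A coloring of a tree of size $n$ is proper exactly when
$\asc(\kappa)+\des(\kappa)=n-1$. Hence $X_T(x;t)$ is obtained from the part of
$B_T$ of total degree $n-1$ in $u,v$ by putting $(u,v)=(t,1)$. Apply Theorem
\ref{theo:main}.
\end{proof}

\subsection{Arbitrary oriented trees}

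\begin{corollary}\label{cor:largest}
Let $T,T'$ be oriented trees of size $n$ with $X_T=X_{T'}$. If some signed tree
$L$ of size less than $n/2$ is a limb of the largest size in both of them, then
$T$ and $T'$ are isomorphic.
\end{corollary}

\begin{proof}
In each tree the parent of every copy of $L$ is the centroid. All components
left by deleting the centroid have size at most $|L|$, so $\rho$ does not change
their polynomials. By Lemma \ref{lem:quotient}, the product of the polynomials
$f_K$ over these components is the same for both trees. Lemma
\ref{lem:rooted}(ii) shows that the two trees, rooted at their centroids, are
isomorphic.
\end{proof}

For trees with a single centroid, what is missing from a solution of Problem
\ref{prob:all} is thus a proof that a limb of $T$ must occur in $T'$ at all. In
Case 2 this came from Lemma \ref{lem:rooted}(iii), which has no analogue for all
rooted trees: the $2^{k-1}$ oriented paths of size $k$ already give a basis of
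the part of $\A$ of weight $k$.

\end{document}
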